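\documentclass[12pt]{article}

\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}

\title{\Large\bfseries The thin Terwilliger algebra of the twisted \\ Grassmann graph: a proof by tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The vertices of the \emph{twisted Grassmann graph} $\tilde{J}_q(2D+1,D)$ are of two kinds, and the \emph{Terwilliger algebra} $T(x)$ is thin for the base vertices $x$ of one kind.
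For these $x$, Tanaka and Wang classified the irreducible $T(x)$-modules and found their multiplicities.
We give a short self-contained proof of their theorem.
It exhibits every irreducible module as a middle level of a tensor product of two chains.
A single tridiagonal matrix then describes all six families of modules, and the multiplicities come from counting subspaces and matrices of given rank.
\end{abstract}

\section{Introduction}

The \emph{twisted Grassmann graphs} of Van Dam and Koolen \cite{DK} were the first family of distance-regular graphs of unbounded diameter found not to be vertex-transitive.
To define them, take a prime power $q$, an integer $D\geqslant 2$, and a hyperplane $H$ of $\mathbb{F}_q^{2D+1}$, and consider the sets of subspaces
\begin{equation*}
	X'=\{y:\dim y=D+1,\ y\not\subset H\}, \qquad X''=\{y:\dim y=D-1,\ y\subset H\}.
\end{equation*}
The graph $\tilde{J}_q(2D+1,D)$ on $X=X'\sqcup X''$ joins $y$ and $z$ when $\partial(y,z)=1$, where
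\begin{equation*}
	\partial(y,z)=\tfrac12(\dim y+\dim z)-\dim(y\cap z)
\end{equation*}
is half the usual metric on subspaces.

Let $A$ be the adjacency matrix, acting on the space $\mathbb{C}X$ with orthonormal basis $X$.
Given $x\in X$, let $E_j^*$ be the projection onto the span of the vertices at distance $j$ from $x$.
Together these matrices generate the \emph{Terwilliger algebra} $T=T(x)$ \cite{Ter92}.
It is semisimple because the generators are real and symmetric, and so all of its irreducible modules occur in $\mathbb{C}X$.
Such a module $W$ is \emph{thin} if no $E_j^*W$ has dimension greater than one.
By a theorem of Bang, Fujisaki, and Koolen \cite{BFK}, they are all thin exactly when $x\in X''$.

For $x\in X''$, Tanaka and Wang \cite[Theorems 4.2--4.4]{TW} split $\mathbb{C}X$ into six submodules and determined the irreducible constituents of each, with their multiplicities and the isomorphisms between them.
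Their proof takes as input the representation theory of an algebra $\mathcal{H}$ attached to a subspace lattice with one marked subspace \cite{Wat}.
Extending work of Srinivasan \cite{Sri}, they classify the irreducible modules of a larger algebra $\tilde{\mathcal{H}}$ with three raising and three lowering operators.
They then restrict to $T$, split the reducible restrictions by means of explicit vectors, and match the action of $A$ with a matrix of dual $q$-Hahn type in each of six cases.

The purpose of this paper is to prove the same theorem from elementary linear algebra, with one raising operator and with neither of the two algebras.
The main observation is Proposition \ref{untwist}\,(i).
Consider the translations along $H$, which fix $x$.
The invariant part of the subspace lattice of $\mathbb{F}_q^{2D+1}$ is a tensor product $P(H)\otimes C_1$, where $P(H)$ is the subspace lattice of $H$ and $C_1$ is a chain with two elements.
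We show that the invariant part of the twisted graph is a middle level of the product in the \emph{opposite} order, $C_1\otimes P(H)$.
The splitting for which explicit vectors were needed then follows from a count of dimensions, and so do the eigenvalues of $A$.

The tools have the following sources, although we prove everything that we use.
Section \ref{sec: chains} is standard $U_{\sqrt q}(\mathfrak{sl}_2)$ theory, normalized to suit subspace lattices; cf.~\cite{Ter90}.
In particular, Lemma \ref{tridiagonal} is a form of the known link between Clebsch--Gordan coefficients and $q$-Hahn polynomials \cite{KK}.
Section \ref{sec: lattice} writes a subspace lattice as a sum of tensor products, using the coordinates of Dunkl \cite[Section 4]{Dun} and the Fourier transform on matrices \cite{Del}.
The resulting Corollary \ref{lattice decomposition} is a version of the decompositions in \cite{Dun,Hua,Wat}; tensor products were applied to the ordinary Grassmann graphs by Liang, Ito, and Watanabe \cite{LIW} and by Huang \cite{Hua}.
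The hyperplane case of Proposition \ref{fourier} is Srinivasan's \cite{Sri}, and the idea of using it for the twisted graph belongs to Tanaka and Wang.
Here the one proposition serves for both $H$ and $x$.
Section \ref{sec: T} treats the twisted graph and ends with the classification, Theorem \ref{main}.

We write
\begin{equation*}
	[n]=\frac{q^n-1}{q-1} \quad (n\in\mathbb{Z}), \qquad (q)_n=\prod_{\ell=1}^n(1-q^{\ell}), \qquad \gauss{n}{i}=\frac{(q)_n}{(q)_i(q)_{n-i}} \quad (0\leqslant i\leqslant n),
\end{equation*}
with $\gauss{n}{-1}=0$, and we freely use the rule $[m+n]=[m]+q^m[n]$.

\section{The chains \texorpdfstring{$C_m$}{Cm}}
\label{sec: chains}

A \emph{ladder of rank} $n\in\mathbb{Z}$ is a finite-dimensional complex inner product space with an orthogonal grading $M=\bigoplus_{i\in\mathbb{Z}}M_i$ and an operator $R$ of degree one, whose adjoint $L$ satisfies
\begin{equation}\label{ladder}
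	LR-RL=[n-i]-[i]=\frac{q^{n-i}-q^i}{q-1} \qquad \text{on } M_i.
\end{equation}
Direct sums of ladders are orthogonal, and isomorphisms are unitary.
We need three constructions.

The \emph{chain} $C_m$ $(m\geqslant 0)$ has an orthonormal basis $e_0,\dots,e_m$, where $e_i$ has degree $i$ and $Re_i=\sqrt{[i+1][m-i]}\,e_{i+1}$.
It is a ladder of rank $m$, since
\begin{equation}\label{telescoping}
	[i+1][m-i]-[i][m-i+1]=[m-i]-[i].
\end{equation}

The \emph{shift} $M\sh{\alpha}$ $(\alpha\in\mathbb{Z})$ is obtained from $M$ by adding $\alpha$ to all degrees and multiplying $R$ by $q^{\alpha/2}$.
This adds $2\alpha$ to the rank.

The \emph{tensor product} of ladders $M$ and $N$ of ranks $a$ and $b$ is $M\otimes N$ with
\begin{equation}\label{tensor}
	R(u\otimes v)=q^{j/2}Ru\otimes v+q^{(a-i)/2}u\otimes Rv \qquad (u\in M_i,\ v\in N_j).
\end{equation}
Here $u\otimes v$ has \emph{bidegree} $(i,j)$ and degree $i+j$.
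To see that this is a ladder of rank $a+b$, call the two terms $R'$ and $R''$, and their adjoints $L'$ and $L''$.
Both $L''R'$ and $R'L''$ send $u\otimes v$ to $q^{(a-i+j-1)/2}Ru\otimes Lv$, and taking adjoints gives $L'R''=R''L'$.
So the mixed terms in $LR-RL$ cancel, and \eqref{ladder} follows from
\begin{equation*}
	q^j(q^{a-i}-q^i)+q^{a-i}(q^{b-j}-q^j)=q^{a+b-i-j}-q^{i+j}.
\end{equation*}
Comparing powers of $q$ in \eqref{tensor}, we have the equalities of ladders
\begin{equation}\label{rules}
	(M\otimes N)\otimes N'=M\otimes(N\otimes N'), \qquad M\sh{\alpha}\otimes N\sh{\beta}=(M\otimes N)\sh{\alpha+\beta}.
\end{equation}
Since $e_i\mapsto e_{m-i}$ interchanges $R$ and $L$ on $C_m$, formula \eqref{tensor} also shows that the \emph{reversal}
\begin{equation}\label{reversal}
	C_m\otimes C_n\rightarrow C_n\otimes C_m, \qquad e_i\otimes e_j\mapsto e_{n-j}\otimes e_{m-i},
\end{equation}
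interchanges $R$ and $L$.

\begin{lemma}\label{chains}
A ladder $M$ of rank $n$ is a direct sum of shifted chains $C_{n-2\nu}\sh{\nu}$ $(\nu\leqslant n/2)$, with multiplicities $\dim M_{\nu}-\dim M_{\nu-1}$.
In particular,
\begin{equation}\label{CG}
	C_m\otimes C_n\cong\bigoplus_{\ell=0}^{\min\{m,n\}}C_{m+n-2\ell}\sh{\ell}.
\end{equation}
\end{lemma}

\begin{proof}
Take a homogeneous unit vector $v$ of least degree.
After a shift, $v$ has degree $0$; let $m$ be the new rank.
From $Lv=0$, \eqref{ladder}, and \eqref{telescoping}, induction gives $LR^{i+1}v=[i+1][m-i]R^iv$, and hence $\|R^{i+1}v\|^2=[i+1][m-i]\,\|R^iv\|^2$.
Thus $m\geqslant 0$, and the $R^iv$ span a copy of $C_m$ stable under $R$ and $L$.
Its orthogonal complement is again a ladder, so we may continue.
For $\nu\leqslant n/2$, the number of summands with shift at most $\nu$ is $\dim M_{\nu}$, which gives the multiplicities.
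Finally, $\dim(C_m\otimes C_n)_{\ell}=\min\{\ell,m,n\}+1$ for $0\leqslant\ell\leqslant(m+n)/2$.
\end{proof}

\begin{lemma}\label{tridiagonal}
Order the basis vectors $e_i\otimes e_j$ $(i+j=k)$ of $(C_m\otimes C_n)_k$ by increasing $j$.
After they are suitably rescaled, the matrix of $RL$ is tridiagonal with constant row sum $[k][m+n-k+1]$, and the entries of row $j$ to the left and right of the diagonal are
\begin{equation*}
	c_j=[j][m-i], \qquad b_j=q^{m-i+j+1}[i][n-j].
\end{equation*}
\end{lemma}

\begin{proof}
Note that $c_j$ vanishes exactly in the first row, and $b_j$ exactly in the last.
The matrix of $RL$ in the original basis is the Gram matrix of the vectors
\begin{equation*}
	L(e_i\otimes e_j)=\sqrt{\gamma_j}\,e_{i-1}\otimes e_j+\sqrt{\delta_j}\,e_i\otimes e_{j-1},
\end{equation*}
where $\gamma_j=q^j[i][m-i+1]$ and $\delta_j=q^{m-i}[j][n-j+1]$.
It is tridiagonal, with diagonal entries $\gamma_j+\delta_j$ and off-diagonal entries $\sqrt{\gamma_j\delta_{j+1}}=\sqrt{b_jc_{j+1}}$.
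A diagonal conjugation turns each pair of the latter into $b_j$ and $c_{j+1}$.
The row sum is then
\begin{equation*}
	(\gamma_j+b_j)+(\delta_j+c_j)=(q^j[i]+[j])[m+n-k+1]=[k][m+n-k+1]. \qedhere
\end{equation*}
\end{proof}

\section{The ladder \texorpdfstring{$P(U)$}{P(U)}}
\label{sec: lattice}

Let $U$ be an $n$-dimensional vector space over $\mathbb{F}_q$.
Let $P(U)$ have the subspaces of $U$ as an orthonormal basis, graded by dimension, and let $R$ send a subspace to the sum of those covering it.
Two distinct $i$-dimensional subspaces have a common cover if and only if they have a common hyperplane, and both are then unique.
Hence
\begin{equation}\label{grassmann}
	LR=B+[n-i], \qquad RL=B+[i] \qquad \text{on } P(U)_i,
\end{equation}
where $B$ is the $0$-$1$ matrix of the relation $\partial(y,z)=1$.
So $P(U)$ is a ladder of rank $n$.
Put
\begin{equation}\label{f and g}
	f(\rho)=\frac{(-1)^{\rho}q^{\binom{\rho}{2}}}{(q)_{\rho}}, \qquad g(\nu,m)=\frac{q^{\nu}(1-q^{m+1})}{(q)_{\nu}(q)_{\nu+m+1}}.
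\end{equation}
By Lemma \ref{chains}, the summands of $P(U)$ are the $C_m\sh{\nu}$ with $\nu,m\geqslant 0$ and $m+2\nu=n$, with multiplicities
\begin{equation}\label{chain count}
	\gauss{n}{\nu}-\gauss{n}{\nu-1}=(q)_n\,g(\nu,m)>0.
\end{equation}

Now let $U=U_1\oplus U_2$, where $\dim U_1=a$ and $\dim U_2=b$.
For a subspace $y$, let $y_1=y\cap U_1$ and let $y_2$ be the projection of $y$ to $U_2$.
We give $y$ the bidegree $(i,j)=(\dim y_1,\dim y_2)$.
Since $i+j=\dim y$, this bigrading depends only on $U_1$.

The additive group $G=\Hom(U_2,U_1)$ acts on $U$ by $t\cdot(u_1+u_2)=u_1+t(u_2)+u_2$, and its action on $P(U)$ commutes with $R$ and $L$.
Fix a non-trivial additive character $\psi$ of $\mathbb{F}_q$.
The characters of $G$, and the orthogonal projections onto their isotypic components, are
\begin{equation*}
	\chi_{\varphi}(t)=\psi(\operatorname{tr}\varphi t), \qquad \pi_{\varphi}=\frac{1}{|G|}\sum_{t\in G}\overline{\chi_{\varphi}(t)}\,t \qquad (\varphi\in\Hom(U_1,U_2)).
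\end{equation*}

\begin{proposition}\label{fourier}
If $\varphi$ has rank $\rho$, then there is an isomorphism of ladders
\begin{equation*}
	P(\ker\varphi)\otimes P(U_2/\im\varphi)\sh{\rho}\cong\pi_{\varphi}P(U)
\end{equation*}
which preserves bidegrees.
It sends $y_1\otimes(y_2/\im\varphi)$ to
\begin{equation*}
	\omega(y_1,y_2)=q^{(a-i)j/2}\,\pi_{\varphi}(y_1\oplus y_2) \qquad (i=\dim y_1,\ j=\dim y_2).
\end{equation*}
\end{proposition}

\begin{proof}
The subspaces with given $y_1$ and $y_2$ correspond to the graphs of the linear maps $y_2\rightarrow U_1/y_1$.
They therefore form one $G$-orbit, of size $q^{(a-i)j}$ and with stabilizer $S=\{t:t(y_2)\subset y_1\}$.
If
\begin{equation}\label{admissible}
	y_1\subset\ker\varphi, \qquad \im\varphi\subset y_2,
\end{equation}
then $(\varphi t)^2=0$ for all $t\in S$, so $\chi_{\varphi}$ is trivial on $S$.
There are $q^{(a-i)j}=|G/S|$ maps $\varphi$ satisfying \eqref{admissible}, so these give all the characters trivial on $S$.
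Consequently $\omega(y_1,y_2)=0$ unless \eqref{admissible} holds, and the vectors for which it holds form an orthonormal basis of $\pi_{\varphi}P(U)$.

Assume \eqref{admissible}, and let $z$ cover $y_1\oplus y_2$.
One possibility is that $z=z_1\oplus y_2$, where $z_1$ covers $y_1$.
Otherwise $z_1=y_1$ and $z_2$ covers $y_2$, and $z$ corresponds to a map $z_2\rightarrow U_1/y_1$ vanishing on $y_2$.
For each $z_2$ there are $q^{a-i}$ such $z$.
Each is the image of $y_1\oplus z_2$ under an element of $S$, so that $\pi_{\varphi}z=\pi_{\varphi}(y_1\oplus z_2)$.
As $R$ commutes with $\pi_{\varphi}$, we obtain, after normalizing,
\begin{equation*}
	R\,\omega(y_1,y_2)=q^{j/2}\sum_{z_1}\omega(z_1,y_2)+q^{(a-i)/2}\sum_{z_2}\omega(y_1,z_2),
\end{equation*}
where $z_1$ covers $y_1$ in $\ker\varphi$ and $z_2$ covers $y_2$ in $U_2$.
This is \eqref{tensor}, because $P(\ker\varphi)$ has rank $a-\rho$ and the shift of the second factor supplies $q^{\rho/2}$.
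\end{proof}

\begin{corollary}\label{lattice decomposition}
As a bigraded ladder, $P(U)$ is a direct sum of the ladders
\begin{equation*}
	C_m\sh{\nu}\otimes C_n\sh{\rho+\sigma} \qquad (m=a-\rho-2\nu,\ \ n=b-\rho-2\sigma,\ \ \rho,\nu,\sigma,m,n\geqslant 0),
\end{equation*}
with the positive multiplicities $(q)_a(q)_b\,f(\rho)g(\nu,m)g(\sigma,n)$.
\end{corollary}

\begin{proof}
Apply \eqref{chain count} to both factors in Proposition \ref{fourier}, and multiply by the number of $\varphi$ of rank $\rho$, which is
\begin{equation*}
	\gauss{a}{\rho}\gauss{b}{\rho}\,|\mathrm{GL}_{\rho}(\mathbb{F}_q)|=\frac{(q)_a(q)_b\,f(\rho)}{(q)_{a-\rho}(q)_{b-\rho}}. \qedhere
\end{equation*}
\end{proof}

\section{The algebra \texorpdfstring{$T=T(x)$}{T=T(x)}}
\label{sec: T}

Fix $x\in X''$.
Every vertex $y\ne x$ has a neighbor $z$ with $\partial(x,z)=\partial(x,y)-1$.
Indeed, if $y\in X'$, take a hyperplane of $y\cap H$ containing $x\cap y$; if $y\in X''$, take a hyperplane of $y$ containing $x\cap y$ and adjoin a vector of $x\setminus y$.
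Since $\partial$ is a metric, the graph distance from $x$ to $y$ is therefore
\begin{equation}\label{distance}
	\partial(x,y)=\dim(y\cap H)-\dim(y\cap x).
\end{equation}

We describe modules by the parameters used in \cite{TW}.
The numbers
\begin{equation*}
	\theta_i=q[D][D+1]-[i][2D-i+2]=q^i[D-i][D-i+2]-[D] \qquad (0\leqslant i\leqslant D)
\end{equation*}
are strictly decreasing, and will be seen to be the eigenvalues of $A$.
For an irreducible $T$-module $W$, the \emph{endpoint} $\epsilon$ is the least $j$ with $E_j^*W\ne 0$, the \emph{diameter} $d$ is one less than the number of such $j$, and the \emph{dual endpoint} $\epsilon^*$ is the least $i$ such that $\theta_i$ is an eigenvalue of $A$ on $W$.
For $\kappa\in\{0,1\}$, we say that $W$ has \emph{type} $(\epsilon,\epsilon^*,d;\kappa)$ if it has a basis $v_{\ell}\in E_{\epsilon+\ell}^*W$ $(0\leqslant\ell\leqslant d)$ in which $A$ is tridiagonal with row sum $\theta_{\epsilon^*}$, the entries of row $\ell$ to the left and right of the diagonal being
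\begin{equation*}
	\mathsf{c}_{\ell}=hsq(1-q^{\ell})(1-rq^{\ell-d-1}/s), \qquad \mathsf{b}_{\ell}=h(1-q^{\ell-d})(1-rq^{\ell+1}),
\end{equation*}
where
\begin{equation*}
	h=\frac{q^{2D+2-\epsilon^*}}{(1-q)^2}, \qquad r=q^{\epsilon^*-D-2+\kappa}, \qquad s=q^{2\epsilon^*-2D-3}.
\end{equation*}
This is the dual $q$-Hahn matrix $\mathsf{A}(q,d;h,r,s,\theta_{\epsilon^*})$ of \cite{TW}.
With $k=D-\epsilon^*$, its entries read
\begin{equation}\label{entries}
	\mathsf{c}_{\ell}=q^{\epsilon^*}[\ell][k+\kappa-d+\ell], \qquad \mathsf{b}_{\ell}=q^{D+1+\kappa-d+2\ell}[d-\ell][k+1-\kappa-\ell].
\end{equation}

Let $M\otimes N$ be a tensor product of ladders, of rank $2D+1$.
We call it a \emph{model} of a $T$-module $W$ if some linear bijection $W\rightarrow(M\otimes N)_D$ turns $A+[D]$ into $RL$ and each $E_j^*$ into the projection onto $M_{D-j}\otimes N_j$.

\begin{lemma}\label{model}
A $T$-module with model $C_m\sh{\alpha}\otimes C_n\sh{\beta}$ is thin and irreducible, of type
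\begin{equation*}
	(\epsilon,\epsilon^*,d;\kappa)=\begin{cases} (D-\alpha-m,\ \alpha+\beta,\ m;\ 0) & \text{if } m<n, \\ (\beta,\ \alpha+\beta,\ n;\ 1) & \text{if } m>n. \end{cases}
\end{equation*}
\end{lemma}

\begin{proof}
Define $\epsilon,\epsilon^*,d,\kappa$ by these formulas, and put $k=D-\alpha-\beta$.
The rank condition says that $m+n=2k+1$, so $m\ne n$ and $d\leqslant k$.
By \eqref{rules}, $A+[D]$ acts as $q^{\epsilon^*}RL$ on $(C_m\otimes C_n)_k$.
The basis vectors $e_i\otimes e_j$ of this space have
\begin{equation*}
	(i,j)=(d-\ell,\ k-d+\ell) \quad \text{if } m<n, \qquad (i,j)=(k-\ell,\ \ell) \quad \text{if } m>n,
\end{equation*}
where $0\leqslant\ell\leqslant d$, and they lie at distance $\beta+j=\epsilon+\ell$.
Substituting in Lemma \ref{tridiagonal} gives the entries \eqref{entries} for $A$, with row sum $q^{\epsilon^*}[k][k+2]-[D]=\theta_{\epsilon^*}$.
A submodule is stable under the $E_j^*$, so it is spanned by basis vectors.
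As $\mathsf{b}_{\ell-1}\mathsf{c}_{\ell}\ne 0$ for $1\leqslant\ell\leqslant d$, it contains all of them or none.
Finally, by \eqref{CG} the eigenvalues of $RL$ on $(C_m\otimes C_n)_k$ are $q^{\ell}[k-\ell][k-\ell+2]$ $(0\leqslant\ell\leqslant d)$, so those of $A$ are $\theta_{\epsilon^*},\dots,\theta_{\epsilon^*+d}$.
\end{proof}

We now apply Section \ref{sec: lattice} to $U=\mathbb{F}_q^{2D+1}$ with $U_1=H$, so that $\dim U_2=1$ and $P(U_2)=C_1$.
The spaces $\mathbb{C}X'$ and $\mathbb{C}X''$ are the parts of $P(U)$ of bidegrees $(D,1)$ and $(D-1,0)$.
The group $G$ acts on the graph and fixes $x$, so $\mathbb{C}X$ is the direct sum of the $T$-modules $\pi_{\varphi}\mathbb{C}X$.

\begin{proposition}\label{untwist}
Let $\varphi\in\Hom(H,U_2)$.
Bigrade $P(\ker\varphi)$ by the subspace $x\cap\ker\varphi$, and decompose it as in Corollary \ref{lattice decomposition}.
Then $\pi_{\varphi}\mathbb{C}X$ is a direct sum of $T$-modules, one for each summand $C_m\sh{\nu}\otimes C_n\sh{\mu}$, with the following models:
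\begin{enumerate}
\item[\textup{(i)}] $(C_1\otimes C_m\sh{\nu})\otimes C_n\sh{\mu}$ if $\varphi=0$;
\item[\textup{(ii)}] $C_n\sh{\alpha}\otimes C_m\sh{\beta}$, where $\beta=D-\nu-m$ and $\alpha+\beta=\nu+\mu+1$, if $\varphi\ne 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{grassmann}, $A+[D]$ has the same entries on $X'\times X'$ as the operator $LR$ of $P(U)$.

(i): Proposition \ref{fourier} identifies $\pi_0P(U)$ with $P(H)\otimes C_1$, and $\pi_0\mathbb{C}X$ with the space of vectors $u\otimes e_1+v\otimes e_0$, where $u\in P(H)_D$ and $v\in P(H)_{D-1}$.
In terms of the operators of $P(H)$, we claim that $A+[D]$ acts on the pairs $(u,v)$ as
\begin{equation}\label{factorization}
	\begin{pmatrix} qRL & q^{D/2}R \\ q^{D/2}L & RL+q^{D-1} \end{pmatrix}
	=\begin{pmatrix} q^{1/2}R & 0 \\ q^{(D-1)/2} & R \end{pmatrix}
	\begin{pmatrix} q^{1/2}L & q^{(D-1)/2} \\ 0 & L \end{pmatrix}.
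\end{equation}
Since $R(u\otimes e_1)=q^{1/2}Ru\otimes e_1$, the upper left block is $qLR$, and this equals $qRL$ because $\dim H=2D$.
The lower right block is $RL-[D-1]+[D]$ by \eqref{grassmann}.
The neighbors in $X'$ of a vertex $z\in X''$ are those $y$ for which $y_1=y\cap H$ covers $z$, and the $q^D$ vertices with a given $y_1$ sum to $q^{D/2}y_1\otimes e_1$.
This gives the upper right block, and the lower left block is its adjoint.

By \eqref{tensor}, the last matrix in \eqref{factorization} is the operator $L$ of $C_1\otimes P(H)$, from degree $D$ to degree $D-1$.
Hence the bijection
\begin{equation*}
	\pi_0\mathbb{C}X\rightarrow(C_1\otimes P(H))_D, \qquad u\otimes e_1+v\otimes e_0\mapsto e_0\otimes u+e_1\otimes v,
\end{equation*}
turns $A+[D]$ into $RL$.
By \eqref{distance}, it turns the distance from $x$ into the second degree in $P(H)$.
Now decompose $P(H)$ and use the associativity in \eqref{rules}.

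(ii): Here $\pi_{\varphi}P(U)\cong P(\ker\varphi)\otimes C_0\sh{1}=P(\ker\varphi)\sh{1}$.
Its part of degree $D+1$ is $\pi_{\varphi}\mathbb{C}X=\pi_{\varphi}\mathbb{C}X'$, on which $A+[D]$ therefore acts as $LR$.
The given summand contributes the part of degree $D+1$ of $(C_m\otimes C_n)\sh{\nu+\mu+1}$, a ladder of rank $2D+1$.
By \eqref{distance}, the vector $e_i\otimes e_j$ in this part lies at distance $D-\nu-i=\beta+(m-i)$.
The reversal \eqref{reversal} takes it to $e_{n-j}\otimes e_{m-i}$, takes degree $D+1$ to degree $D$, and turns $LR$ into $RL$.
\end{proof}

It remains to count.
Put $K=(q)_{D-1}(q)_{D+1}$.
For $\varphi=0$, Corollary \ref{lattice decomposition} applies with $(a,b)=(D-1,D+1)$.
By \eqref{CG} we have $C_1\otimes C_m\cong C_{m+1}\oplus C_{m-1}\sh{1}$, where the second term is absent if $m=0$.
Thus $\pi_0\mathbb{C}X=V_1\oplus V_2$, where $V_1$ and $V_2$ are direct sums of modules with the models
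\begin{align}
	V_1&:\quad C_{m+1}\sh{\nu}\otimes C_n\sh{\rho+\sigma}, \label{V1} \\
	V_2&:\quad C_{m-1}\sh{\nu+1}\otimes C_n\sh{\rho+\sigma} \qquad (m\geqslant 1). \label{V2}
\end{align}
Here $m=D-1-\rho-2\nu$ and $n=D+1-\rho-2\sigma$, all five parameters are non-negative, and each model occurs $Kf(\rho)g(\nu,m)g(\sigma,n)$ times.

Let $V_3=\bigoplus_{\varphi\ne 0}\pi_{\varphi}\mathbb{C}X$.
There are $q^{D+1}-1$ maps $\varphi\ne 0$ with $x\subset\ker\varphi$.
For these $(a,b)=(D-1,D)$, and we name the three indices in Corollary \ref{lattice decomposition} $(\rho,\nu,\sigma-1)$.
For the other $q^{D+1}(q^{D-1}-1)$ maps $(a,b)=(D-2,D+1)$, and we name them $(\rho-1,\nu,\sigma)$.
In both cases Proposition \ref{untwist}\,(ii) gives the model
\begin{equation}\label{V3}
	V_3:\quad C_n\sh{\sigma-1}\otimes C_m\sh{\rho+\nu+1},
\end{equation}
where $m=D-1-\rho-2\nu$ as before, but $n=D+2-\rho-2\sigma$.
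It occurs exactly when all five parameters are non-negative and $(\rho,\sigma)\ne(0,0)$.
With $f(-1)=g(-1,n)=0$, the number of occurrences is
\begin{equation*}
	-Kg(\nu,m)\bigl(f(\rho)g(\sigma-1,n)+q^{D+1}f(\rho-1)g(\sigma,n)\bigr).
\end{equation*}
From \eqref{f and g} we have
\begin{equation*}
	g(\sigma-1,n)=q^{-1}(1-q^{\sigma})(1-q^{\sigma+n+1})g(\sigma,n), \qquad f(\rho-1)=(q-q^{1-\rho})f(\rho).
\end{equation*}
Since $2\sigma+n=D+2-\rho$, the number of occurrences is thus $Kf(\rho)g(\nu,m)g(\sigma,n)Z_3$, where
\begin{equation*}
	Z_3=-q^{-1}(q^{D+3}-q^{\sigma+n+1}-q^{\sigma}+1).
\end{equation*}
For uniformity we set $Z_1=Z_2=1$.

To state the result, let
\begin{gather*}
	\Omega=\{(\epsilon,\epsilon^*,d)\in\mathbb{Z}^3: d\geqslant 0,\ \ \epsilon+d\leqslant D\leqslant 2\epsilon+d,\ \ \epsilon^*+d\leqslant D\leqslant 2\epsilon^*+d\}, \\
	\xi=2\epsilon+d-D, \qquad \eta=D-\epsilon-d, \qquad \zeta=\epsilon^*-\epsilon, \qquad d'=2D+1-2\epsilon^*-d.
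\end{gather*}

\begin{theorem}[Tanaka and Wang \cite{TW}]\label{main}
Let $x\in X''$.
Every irreducible $T$-module is thin, and there is a decomposition into $T$-modules
\begin{equation*}
	\mathbb{C}X=V_{1,0}\oplus V_{1,1}\oplus V_{2,0}\oplus V_{2,1}\oplus V_{3,0}\oplus V_{3,1}
\end{equation*}
with the following properties:
\begin{enumerate}
\item[\textup{(i)}] Each irreducible submodule of $V_{p,\kappa}$ has a type $(\epsilon,\epsilon^*,d;\kappa)$.
The triples $(\epsilon,\epsilon^*,d)$ that occur are the members of $\Omega$ satisfying the condition in row $(p,\kappa)$ of the table
\begin{equation*}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|l}
	(p,\kappa) & \text{condition} & (\rho,\nu,\sigma) & (m,n) \\ \hline
	(1,0) & \epsilon^*\geqslant\epsilon,\ d>0 & (\xi,\ \eta,\ \zeta) & (d-1,\ d') \\
	(1,1) & \epsilon^*\geqslant\epsilon,\ 2\epsilon+d>D & (\xi-1,\ \zeta,\ \eta+1) & (d'-1,\ d) \\
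	(2,0) & \epsilon^*\geqslant\epsilon,\ \epsilon+d<D & (\xi,\ \eta-1,\ \zeta) & (d+1,\ d') \\
	(2,1) & \epsilon^*>\epsilon,\ 2\epsilon+d>D & (\xi-1,\ \zeta-1,\ \eta+1) & (d'+1,\ d) \\
	(3,0) & \epsilon^*>\epsilon & (\xi,\ \zeta-1,\ \eta+1) & (d',\ d) \\
	(3,1) & \epsilon^*\geqslant\epsilon,\ 2\epsilon+d>D; & (\xi-1,\ \eta,\ \zeta+1) & (d,\ d') \\[-1mm]
	& \text{or } \epsilon^*=\epsilon-1 & &
\end{array}
\end{equation*}
\item[\textup{(ii)}] The triple determines the isomorphism class within $V_{p,\kappa}$.
With $\rho,\nu,\sigma,m,n$ taken from the table, its multiplicity in $V_{p,\kappa}$ is
\begin{equation*}
	\frac{(-1)^{\rho}(q)_{D-1}(q)_{D+1}(1-q^{m+1})(1-q^{n+1})\,q^{\nu+\sigma+\binom{\rho}{2}}}{(q)_{\rho}(q)_{\nu}(q)_{\nu+m+1}(q)_{\sigma}(q)_{\sigma+n+1}}\,Z_p.
\end{equation*}
\item[\textup{(iii)}] Two irreducible submodules, of the same or of different summands, are isomorphic if and only if they have the same $(\epsilon,\epsilon^*,d)$ and, when $d>0$, the same $\kappa$.
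\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{model}, the modules \eqref{V1}--\eqref{V3} are thin and irreducible.
Let $V_{p,\kappa}$ be the sum of those in $V_p$ to which the lemma assigns the value $\kappa$.
Any irreducible submodule of $V_{p,\kappa}$ is isomorphic to one of these summands, and so has a type.

The type determines the matrices of $A$ and the $E_j^*$, and these do not depend on $\kappa$ if $d=0$.
Conversely, $\epsilon$, $\epsilon^*$, and $d$ are isomorphism invariants, as is the scalar $\theta_{\epsilon^*}-\mathsf{b}_0$ by which $E_{\epsilon}^*AE_{\epsilon}^*$ acts on $v_0$.
If $d>0$, then $\mathsf{b}_0=h(1-q^{-d})(1-rq)$ determines $r$, and hence $\kappa$.
This proves (iii).

Solving the formulas of Lemma \ref{model} for the model, we find that the type $(\epsilon,\epsilon^*,d;\kappa)$ is assigned to
\begin{equation*}
	C_d\sh{\eta}\otimes C_{d'}\sh{\xi+\zeta} \quad \text{if } \kappa=0, \qquad C_{d'}\sh{\zeta}\otimes C_d\sh{\xi+\eta} \quad \text{if } \kappa=1,
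\end{equation*}
subject to $0\leqslant d<d'$.
Equate these with \eqref{V1}--\eqref{V3}, using $d=D-\xi-2\eta$ and $d'=D+1-\xi-2\zeta$.
This gives the last two columns of the table, and (ii) is then the count made above.

For (i), note that $d<d'$ means $\zeta\leqslant\eta$.
So a triple occurs in $V_{p,\kappa}$ exactly when $d\geqslant 0$, $\zeta\leqslant\eta$, the entries $\rho,\nu,\sigma,m,n$ of its row are non-negative, and, if $p=3$, $(\rho,\sigma)\ne(0,0)$.
On the other hand, $\Omega$ is defined by $d\geqslant 0$, $\zeta\leqslant\eta$, and
\begin{equation}\label{rest of Omega}
	\xi\geqslant 0, \qquad \eta\geqslant 0, \qquad \xi+2\zeta\geqslant 0.
\end{equation}
Assume $d\geqslant 0$ and $\zeta\leqslant\eta$.
In each of the first five rows, the remaining requirements amount to $\xi\geqslant 0$ together with the listed condition.
That condition includes $\zeta\geqslant 0$, so the other two inequalities in \eqref{rest of Omega} are automatic.
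In the last row, the requirements are that $\eta\geqslant 0$ and either $\zeta\geqslant 0$, $\xi\geqslant 1$, or $\zeta=-1$, $\xi\geqslant 2$.
This too is \eqref{rest of Omega} together with the listed condition.
\end{proof}

\begin{remark}
The six multiplicity formulas printed in \cite[Theorems 4.2--4.4]{TW} are the six instances of (ii), as one sees from
\begin{equation*}
	\eta+\zeta=D-2\epsilon+\epsilon^*-d, \qquad \eta+d=D-\epsilon, \qquad \zeta+d'=2D-\epsilon-\epsilon^*-d+1.
\end{equation*}
The summands $V_{p,\kappa}$ are also the same as there.
Indeed, a summand $C_m\sh{\nu}\otimes C_n\sh{\rho+\sigma}$ of $P(H)$ is an irreducible $\mathcal{H}$-module with lower endpoint $(\nu,\rho+\sigma)$ and index $\rho$.
The modules \eqref{V1} and \eqref{V2} arising from it have different dual endpoints, so their sum splits in only one way, and they are the modules $W_1$ and $W_2$ of \cite{TW}.
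In both papers, $V_3$ is the orthogonal complement of the $G$-invariant vectors in $\mathbb{C}X$.
\end{remark}

\begin{remark}
Tanaka and Wang point out that modules with $\epsilon^*=\epsilon-1$ do not exist for the ordinary Grassmann graphs.
In the present proof they are the models \eqref{V3} with $\sigma=0$, the only ones in which a shift is negative.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BFK}
S. Bang, T. Fujisaki, and J. H. Koolen,
The spectra of the local graphs of the twisted Grassmann graphs,
European J. Combin. 30 (2009) 638--654.

\bibitem{DK}
E. R. van Dam and J. H. Koolen,
A new family of distance-regular graphs with unbounded diameter,
Invent. Math. 162 (2005) 189--193.

\bibitem{Del}
P. Delsarte,
Bilinear forms over a finite field, with applications to coding theory,
J. Combin. Theory Ser. A 25 (1978) 226--241.

\bibitem{Dun}
C. F. Dunkl,
An addition theorem for some $q$-Hahn polynomials,
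Monatsh. Math. 85 (1978) 5--37.

\bibitem{Hua}
H.-W. Huang,
An imperceptible connection between the Clebsch--Gordan coefficients of $U_q(\mathfrak{sl}_2)$ and the Terwilliger algebras of Grassmann graphs,
J. Combin. Theory Ser. A 214 (2025) 106028; arXiv:2308.07851.

\bibitem{KK}
H. T. Koelink and T. H. Koornwinder,
The Clebsch--Gordan coefficients for the quantum group $S_{\mu}U(2)$ and $q$-Hahn polynomials,
Indag. Math. 51 (1989) 443--456.

\bibitem{LIW}
X. Liang, T. Ito, and Y. Watanabe,
The Terwilliger algebra of the Grassmann scheme $J_q(N,D)$ revisited from the viewpoint of the quantum affine algebra $U_q(\widehat{\mathfrak{sl}}_2)$,
Linear Algebra Appl. 596 (2020) 117--144.

\bibitem{Sri}
M. K. Srinivasan,
The Goldman--Rota identity and the Grassmann scheme,
Electron. J. Combin. 21 (2014) \#P1.37; arXiv:1304.6244.

\bibitem{TW}
H. Tanaka and T. Wang,
The Terwilliger algebra of the twisted Grassmann graph: the thin case,
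Electron. J. Combin. 27 (2020) \#P4.15; arXiv:2009.09375.
(Theorem numbers refer to the arXiv version.)

\bibitem{Ter90}
P. Terwilliger,
The incidence algebra of a uniform poset,
in: Coding Theory and Design Theory, Part I, IMA Vol. Math. Appl. 20, Springer, New York, 1990, pp.~193--212.

\bibitem{Ter92}
P. Terwilliger,
The subconstituent algebra of an association scheme I,
J. Algebraic Combin. 1 (1992) 363--388.

\bibitem{Wat}
Y. Watanabe,
An algebra associated with a subspace lattice over a finite field and its relation to the quantum affine algebra $U_q(\widehat{\mathfrak{sl}}_2)$,
J. Algebra 489 (2017) 475--505.

\end{thebibliography}

\end{document}
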